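\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\p}{\mathbf{p}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cW}{\mathcal{W}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spin}{Spin}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rank}{rank}
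\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Sharp bounds for spinor structures]{Sharp Bounds for Spinor Structures on Resolutions of Codimension Four Gorenstein Ideals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the Noetherian local rings $R$ and the integers $n$ for which the spinor structure theorem holds for $n$-generated Gorenstein ideals of codimension four. It holds over every $R$ when $n\le 9$, while for each $n\ge 10$ every possible two-torsion obstruction occurs. Its hypothesis that the middle form is hyperbolic is automatic over all local rings exactly when $n\le 8$.
\end{abstract}

\maketitle

\section{Introduction}

This paper finds the exact range of the existence theorem for spinor structures on resolutions of Gorenstein ideals of codimension $4$. These structures originate in work of Reid \cite{R}.

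Let $R$ be a Noetherian local ring. An ideal $I$ is Gorenstein of codimension $4$ if it is perfect of grade $4$ and $\operatorname{Ext}^4_R(R/I,R)\cong R/I$. If $I$ has $n$ minimal generators, the minimal resolution of $R/I$ has the form
\begin{equation}\label{eq:F}
\FF:\ 0\to R\xrightarrow{f}F\xrightarrow{d}V\xrightarrow{d^*}F^*\xrightarrow{f^*}R,
\end{equation}
where $F=R^n$ and $V=R^{2n-2}$ carries a nonsingular quadratic form $q$ \cite{BE2,KM1,Ku}. A spinor structure is a pure spinor over $R$ whose square is the Buchsbaum--Eisenbud multiplier of $d$.

Celikbas, Laxmi and Weyman \cite[Theorem 4.2]{CLW} state that a spinor structure exists when $R$ is Gorenstein, $2$ is a unit and $q$ is hyperbolic. Their proof uses that $R$ is a normal domain, and they suggest that this restriction may be unnecessary. (We refer to the preprint; the published theorem assumes that $R$ is regular.) Chmiel, Guerrieri, Ni and Weyman \cite[Remark 4.2]{CGNW2} observe that the square and the multiplier agree only up to scale. They prove the theorem for factorial rings containing $1/2$, by viewing the spinor coordinates as sections of a line bundle. Kustin and Miller \cite{KM1} show that $q$ is hyperbolic over complete regular local rings containing $1/2$.

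Our main result, Theorem \ref{main}, makes no assumption on the singularities or the characteristic of $R$. If $q$ is hyperbolic and $n\le 9$, a spinor structure always exists. For each $n\ge 10$, every line bundle of order two, defined off a closed subset of $\Spec R$ of grade at least $4$, is the obstruction for some $n$-generated ideal of $R$. So the theorem of \cite{CLW} holds for the pair $(R,n)$ if and only if $n\le 9$ or there is no such line bundle; see Corollary \ref{cor}. In particular it fails, for every $n\ge10$, over a four-dimensional normal Gorenstein domain.

We also find when the hypothesis on $q$ can be dropped. The form is hyperbolic over every local ring if $n\le 8$. For each $n\ge 9$ it can fail to be hyperbolic, even over a factorial hypersurface ring. We do not classify the rings over which $q$ is hyperbolic for all $n$.

The link between these ideals and the root systems $E_n$ is due to Weyman. It is developed in \cite{CGNW1}, where the case $n=6$ is classified over complete regular rings and structure theorems are conjectured for $n=7,8$. A classification for $n\le 8$ is announced in \cite{CGNW2}. The two parabolic subgroups of $E_8$ that we use correspond to the two gradings in \cite{CGNW1}. Our examples with $n\ge10$ are obtained by iterating the two constructions of \cite{CGNW2}.

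Sections \ref{sec:rep} and \ref{sec:res} contain the background on groups and on resolutions. Section \ref{sec:spin} states the main theorem and proves its two positive parts. Section \ref{sec:ten} realizes the obstructions, and Section \ref{sec:oct} constructs the forms that are not hyperbolic.

\section{Background in representation theory}\label{sec:rep}

Reductive groups are split and defined over $\ZZ$. Torsors are taken in the flat topology.

\subsection{Quadratic forms and spinors}\label{sec:spinors}
The facts in this subsection are standard; see \cite{Ch,Kn}. Let $E=\ZZ^m$ have basis $e_1,\dots,e_m$ and dual basis $e_{-1},\dots,e_{-m}$. Put $V_m=E\oplus E^*$, with $q(x,\xi)=\xi(x)$. A quadratic module is \emph{nonsingular} if its polar form $\langle\ ,\ \rangle$ is a perfect pairing, and \emph{hyperbolic} if it is isometric to a base change of some $V_m$. A \emph{Lagrangian} is a direct summand of half rank on which $q$ vanishes.

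For nonsingular modules over a local ring, Witt cancellation holds, and every basis of a Lagrangian extends to a hyperbolic basis. Over a strictly henselian ring every nonsingular module of even rank is hyperbolic.

Let $E$ act on $S=\bigwedge E^*=S_+\oplus S_-$ by contraction, and $E^*$ by multiplication. This identifies the Clifford algebra of $V_m$ with $\operatorname{End}(S)$. Over any base scheme, the spinors killed by a Lagrangian form a line subbundle of $S\otimes\cO$, its \emph{spinor line}. A generator of such a line is a \emph{pure spinor}. On a connected base the line lies in $S_+$ or in $S_-$. This divides the Lagrangians into two families, which are interchanged by swapping $e_i$ and $e_{-i}$ for one $i$. Over a field, two Lagrangians are in the same family if and only if their intersection has even codimension in them.

The stabilizer of $1\in S_+$ in $\Spin_{2m}$ is
\[\Gamma_1=\SL(E)\ltimes{\textstyle\bigwedge^2}E.\]
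It maps isomorphically onto the stabilizer of $e_1\wedge\dots\wedge e_m$ in $\SO_{2m}=\Spin_{2m}/\mu_2$. The pure spinors in $S_+$ form the orbit $\Spin_{2m}/\Gamma_1$, and we obtain a $\mu_2$-torsor
\[\p:\Spin_{2m}/\Gamma_1\longrightarrow \SO_{2m}/\Gamma_1\subset{\textstyle\bigwedge^m}V_m .\]
This is the equivariant quadratic map of \cite{CLW}, restricted to pure spinors. The vector $\p(s)$ generates the determinant of the Lagrangian that kills $s$, and $\p(cs)=c^2\p(s)$. For $J\subset[1,m]$, the coefficient of $e_{-J}\wedge e_{J^c}$ in $\p(s)$ is $\pm s_J^2$, where $s_J$ is the coefficient of $e_{-J}$ in $s$.

\subsection{A subgroup of $E_8$}
Let $\Gamma_2=\SL(E)\ltimes E^*$ be the stabilizer of $e_0$ in $\SL_{m+1}=\SL(\ZZ e_0\oplus E)$. Put
\[\Gamma=\Gamma_1\times_{\SL(E)}\Gamma_2=\SL(E)\ltimes({\textstyle\bigwedge^2}E\times E^*).\]
Each $\Gamma_i$ is both a subgroup and a quotient of $\Gamma$. Let $G$ be the Chevalley group of type $E_8$ and $\mathfrak g$ its Lie algebra.

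\begin{lemma}\label{E8}\leavevmode
\begin{enumerate}[\rm(1)]
\item For $m=8$ there is a homomorphism $\iota:\Gamma\to G$ whose restrictions to $\Gamma_1$ and $\Gamma_2$ extend to homomorphisms $\Spin_{16}\to G$ and $\SL_9\to G$. The trivial and nontrivial weight spaces of $\mu_2\subset\Spin_{16}$ on $\mathfrak g$ have ranks $120$ and $128$.
\item For $m=7$ there are subgroups $K_1=\Spin_{14}\ltimes N_1$ and $K_2=\SL_8\ltimes N_2$ of $G$, and a homomorphism $\Gamma\to K_1\cap K_2$, such that $\Gamma\to K_i/N_i$ is the projection onto $\Gamma_i$. Each $N_i$ is an iterated extension of additive groups. The scheme $G/K_1$ is quasi-affine, and $G(R)\to(G/K_1)(R)$ is onto for every local ring $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take as roots the vectors $\pm\varepsilon_i\pm\varepsilon_j$ and the vectors $\frac12\sum\pm\varepsilon_i$ with an odd number of minus signs. Put $\rho=\frac12\sum\varepsilon_i$, and grade the roots by the sum of their coordinates. The roots of degrees $0$, $2$ and $3$ are, respectively,
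\[\varepsilon_i-\varepsilon_j,\qquad \varepsilon_i+\varepsilon_j,\qquad \rho-\varepsilon_i,\]
and there are none of larger degree. The roots of even degree form a system $D_8$. Those of degree divisible by $3$ form a system $A_8$. The centralizers of $\mu_2$ and $\mu_3$ in the grading torus are reductive subgroups with these root systems. They give homomorphisms $\Spin_{16}\to G$ and $\SL_9\to G$, which agree on $\SL(E)$ if the pinnings are chosen to agree on the roots $\varepsilon_i-\varepsilon_{i+1}$.

These homomorphisms carry $\bigwedge^2E$ and $E^*$ to the root groups of degrees $2$ and $3$. Those groups commute, since no root has degree above $3$. This defines $\iota$. The group $\mu_2\subset\Spin_{16}$ acts nontrivially exactly on the $128$ half-integral root spaces, so (1) holds.

For (2), restrict to the indices $1,\dots,7$. Consider the maximal parabolic subgroups defined by nonnegativity of the linear forms
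\[\ell_1=(0,\dots,0,2),\qquad \ell_2=(1,\dots,1,-5).\]
Their derived Levi subgroups are the images of $\Spin_{14}\subset\Spin_{16}$ and $\SL_8\subset\SL_9$. They are simply connected because $G$ is. Let $N_i$ be the unipotent radicals. For $i,j\le7$, the pair $(\ell_1,\ell_2)$ has the value $(0,2)$ on $\varepsilon_i+\varepsilon_j$ and $(1,0)$ on $\rho-\varepsilon_i$. This proves the assertion about $\Gamma$.

Finally, $K_1$ is the kernel of the fundamental character of its parabolic. So $G/K_1$ is the $\mathbb G_m$-torsor of an ample line bundle on a flag scheme, and it is quasi-affine. Points of a flag scheme over a local ring lift to $G$ \cite[XXVI, \S5]{SGA3}, and the fundamental character is split by a coroot. The last assertion follows.
\end{proof}

\section{Background on free resolutions}\label{sec:res}

Base rings are Noetherian unless we say otherwise. We write $Z(I)$ for the zero locus of $I$ and $\mu(I)$ for its minimal number of generators. The depth of a point is the depth of its local ring.

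\begin{definition}
A \emph{self-dual complex of size $n$} is a complex \eqref{eq:F} given by $f\in F=R^n$, a free nonsingular quadratic module $(V,q)$ of rank $2n-2$, and a map $d$ with $d(f)=0$ and $q\circ d=0$. Its \emph{ideal} $I$ is generated by the entries of $f$. It is \emph{split} at a point if, over the residue field, $f\neq0$ and $\rank d=n-1$.
\end{definition}

To \emph{pad} a self-dual complex, add a basis vector to $F$, add a hyperbolic plane to $V$, and map the new vector to an isotropic basis vector of the plane. This does not change $I$. Conversely, if $(R,\m)$ is local and $d(y)\notin\m V$, then passing to $F/Ry\to d(y)^\perp/Rd(y)$ removes a hyperbolic plane without changing $I$.

The first part of the next proposition is essentially in \cite{BE2,KM1,Ku}. We give a proof that covers all local rings.

\begin{proposition}\label{form}
Let $I$ be a Gorenstein ideal of codimension $4$ in a local ring $(R,\m)$.
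\begin{enumerate}[\rm(1)]
\item The minimal resolution of $R/I$ is isomorphic to a self-dual complex.
\item Suppose that $2$ is a unit, and let $q,q'$ come from two self-dual structures on this resolution. Then $q'=u\,q\circ\theta$ for a unit $u$ and an automorphism $\theta$ of $V$ preserving $\operatorname{im}d$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $\mathbb T$ be a Tate resolution of $R/I$. Choose comparison maps $i:\FF\to\mathbb T$ and $\pi:\mathbb T\to\FF$ that are the identity in degree $0$. Up to signs, the pairings $F_j\times F_{4-j}\to F_4=R$ given by $\pi(i(y)i(z))$ define a chain map $\FF\to\FF^*$. It is bijective in degree $0$, since $\pi i\equiv1$ modulo $\m$. Both complexes are minimal resolutions of $R/I$, so the map is an isomorphism.

The middle pairing is the polar form of $q(v)=\pi(i(v)^{(2)})$. If $v$ is a cycle, then $q(v)$ is a cycle in $F_4$, and hence zero.

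(2) The two isomorphisms $\FF\to\FF^*$ are homotopic after one of them is multiplied by a unit $u$. Evaluating the homotopy relation on $(v,v)$ and dividing by $2$ gives a map $\eta:V\to F$ with
\[q'(v)=u\bigl(q(v)+\langle v,d\eta(v)\rangle\bigr)=u\,q(v+d\eta(v)).\]
Take $\theta=1+d\eta$, which is invertible by minimality.
\end{proof}

\begin{lemma}\label{acyclic}
Suppose that a self-dual complex is split at all points of depth at most $2$, and that its ideal $I$ has grade at least $4$. Then it is split off $Z(I)$ and resolves $R/I$. If $I\ne R$, then $I$ is Gorenstein of codimension $4$.
\end{lemma}

\begin{proof}
By the acyclicity lemma, a finite free complex of length $\ell$ is acyclic if it is so at all points of depth less than $\ell$ \cite[\S1.4]{BH}. Locally off $Z(I)$, our complex reduces to $0\to F/Rf\to V\to(F/Rf)^*$. This is acyclic. Its cokernel has projective dimension at most $2$ and grade at least $3$, so it vanishes. Thus the complex is split off $Z(I)$, and the acyclicity lemma applies to all of it. The last claim follows from self-duality.
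\end{proof}

\begin{remark}\label{open}
Let $U\subset\Spec R$ be the complement of a closed set of grade at least $3$. Then $H^0(U,\cO)=R$ and $H^1(U,\cO)=0$. Hence every morphism from $U$ to an affine scheme extends uniquely to $\Spec R$, and torsors on $U$ under the groups $N_i$ are trivial.

Since $U$ is quasi-affine, a vector bundle on $U$ is both a quotient and a subbundle of a trivial one. Its module of sections is finitely generated, restricts to the given bundle, and commutes with flat base change. This module is free if and only if the bundle is trivial. It does not change if a further closed set of grade at least $2$ is removed.
\end{remark}

\section{Spinor structures on resolutions of Gorenstein ideals of codimension four}\label{sec:spin}

Let $(R,\m)$ be local and let $I$ be Gorenstein of codimension $4$. Fix a self-dual minimal resolution $\FF$, and put $U=\Spec R\setminus Z(I)$ and $m=n-1$. The scheme $U$ is connected, and the image of $d$ is a Lagrangian subbundle $\cE\subset V\otimes\cO_U$. The Buchsbaum--Eisenbud multiplier $a_3\in\bigwedge^mV$ \cite{BE1} is defined by
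\[d(y_1)\wedge\dots\wedge d(y_m)=\det(f,y_1,\dots,y_m)\,a_3 .\]
It generates $\det\cE$ on $U$.

\begin{definition}\label{def}
A \emph{spinor structure} on $\FF$ consists of a basis of $F$, a hyperbolic basis of $V$, and an element $s\in S_+\otimes R$ that is a pure spinor on $U$ and satisfies $\p(s)=a_3$.

If $q$ is hyperbolic, let $\cL$ be the spinor line of $\cE$. We call $L=H^0(U,\cL)$ the \emph{spinor module} of $\FF$.
\end{definition}

Up to isomorphism $\cL$ does not depend on the hyperbolic basis, since the automorphisms of $\operatorname{End}(S\otimes R)$ are inner. It is unchanged by padding. We always choose the basis so that $\cL\subset S_+\otimes\cO_U$. Then $\p$ gives
\[\cL^{\otimes2}\cong\det\cE\cong\cO_U.\]
If $s$ generates $\cL$, then $\p(s)$ is a unit multiple of $a_3$, and the unit is absorbed by rescaling a basis vector of $F$. So, for hyperbolic $q$, \emph{a spinor structure exists if and only if $L$ is free}. This is the argument of \cite[Remark 4.2]{CGNW2}.

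\begin{theorem}\label{main}
In parts {\rm(1)--(3)}, $(R,\m)$ is any Noetherian local ring.
\begin{enumerate}[\rm(1)]
\item If $\mu(I)\le9$ and $q$ is hyperbolic, then $\FF$ has a spinor structure.
\item Let $n\ge10$, let $\mathfrak a\subset\m$ have grade at least $4$, and let $\cN$ be a line bundle on $\Spec R\setminus Z(\mathfrak a)$ with $\cN^{\otimes2}\cong\cO$. Then there is a Gorenstein ideal $I\subset R$ of codimension $4$ with $\mu(I)=n$, having a self-dual minimal resolution with hyperbolic form and spinor module $H^0(\cN)$.
\item If $\mu(I)\le8$, then $q$ is hyperbolic. Hence $\FF$ has a spinor structure.
\item For every $n\ge9$ there are a factorial local hypersurface ring containing $\mathbb R$ and a Gorenstein ideal $I$ of codimension $4$ in it such that $\mu(I)=n$ and $q$ is not hyperbolic.
\end{enumerate}
\end{theorem}

Two comments show that the negative parts do not depend on our conventions.

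\begin{remark}\leavevmode
\begin{enumerate}[(1)]
\item If $2$ is a unit, hyperbolicity and the module $L$ depend only on $I$. This follows from Proposition \ref{form}(2), because scaling $q$ by a unit only rescales the graded components of a spinor.
\item Purity is not required in \cite{CLW}. Over a domain containing $\mathbb Q$ it follows from the equation $\p(s)=a_3$. Indeed, $\p$ is then the squaring map on linear forms in the homogeneous coordinate ring of a spinor variety. That ring is a domain, so $a_3$ has only its two pure square roots.
\end{enumerate}
\end{remark}

Part (1) rests on the following lemma. Lifting a trivialization formally is Grothendieck's method \cite{SGA2}, and the use of a big Cohen--Macaulay algebra to remove the obstructions follows Bhatt and de Jong \cite{BdJ}. For an $R$-algebra $B$, not necessarily Noetherian, put $U_B=U\times_R\Spec B$.

\begin{lemma}\label{rigid}
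Let $\cW$ be a vector bundle with trivial determinant on $U\times\mathbb A^1$, and let $\cW_c$ be its restriction to $t=c$. Suppose that $\cW_1$ is trivial, and that $\cW_0$ becomes trivial on $U_{\widetilde R}$ for some module-finite extension ring $\widetilde R\supset R$. Then $\cW_0$ is trivial.
\end{lemma}

\begin{proof}
By Remark \ref{open} and faithful flatness, we may assume that $R$ is complete with infinite residue field. Let $r=\rank\cW$, and fix a regular sequence $x=x_1,x_2,x_3$ in $I$.

\emph{Step 1. Let $c\in\{0,1\}$ and $\tau=t-c$. If $x$ is regular on an $R$-algebra $B$ and $\cW_c$ is trivial on $U_B$, then $\cW$ is trivial on $U_{B[[\tau]]}$.}

Resolve $\cW^*$ by trivial bundles and dualize. This gives a locally split exact sequence
\[0\to\cW\to\cO^{b_0}\xrightarrow{\partial_0}\cO^{b_1}\xrightarrow{\partial_1}\cO^{b_2}\]
with matrices over $R[t]$. We have $H^0(U_B,\cO)=B$ and $H^1(U_B,\cW_c)=0$. Therefore, at $t=c$, the complex $B^{b_0}\to B^{b_1}\to B^{b_2}$ is exact in the middle, and the kernel of its first map is $H^0(U_B,\cW_c)$.

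Suppose that $z\in B[[\tau]]^{b_0}$ and $\partial_0z=\tau^kw$ with $k\geq1$. Then $\partial_1w=0$, so $w\equiv\partial_0z'$ modulo $\tau$ for some $z'$. Now $\partial_0(z-\tau^kz')$ is divisible by $\tau^{k+1}$. By iteration, every section of $\cW_c$ on $U_B$ lifts to $U_{B[[\tau]]}$. Lift a basis. Its determinant lies in $H^0(U_{B[[\tau]]},\cO)=B[[\tau]]$ and is a unit modulo $\tau$, so it is a unit.

\emph{Step 2. Reduction to a quotient bundle.}

Apply Step 1 with $B=R$ and $c=1$. The local ring $R[[t-1]]$ is flat over $R[t]$, so some $r$ global sections of $\cW^*$ form a basis over it. They define a map $\phi:\cW\to\cO^r$ whose determinant $g\in R[t]$ is nonzero modulo $\m$. By Hensel's lemma, $g=hh'$, where $h$ is monic, $h\equiv t^e$ modulo $\m$, and $(h,h')=R[t]$. We may take $e$ to be the order of $g$ modulo $\m$ at $t=0$, so that $h'(0)$ is a unit.

The map $\phi$ is injective on each fiber over $U$, so its cokernel is flat over $U$. Let $\cQ=\coker\phi/h\coker\phi$. This is a direct summand of $\coker\phi$. We regard it as a vector bundle on $U$ with an action of $t$. It has rank $e$ and is a quotient of $A^r\otimes\cO_U$, where $A=R[t]/(h)$.

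It suffices to find $e$ elements of $A^r$ that generate $\cQ$ over $\cO_U$. In that case $Q=H^0(U,\cQ)$ is free over $R$, and the $R[t]$-linear map $R[t]^r\to Q$ is onto. Its kernel $M$ is projective, since an $R[t]$-module that is free over $R$ has projective dimension at most one. Moreover $M$ agrees with $\cW$ wherever $h'\ne0$. Thus $\cW_0$ is the restriction of the free module $M/tM$.

\emph{Step 3. Big Cohen--Macaulay algebras.}

For each minimal prime $\mathfrak p$ of $R$, let $D$ be the quotient of $\widetilde R$ by a prime over $\mathfrak p$. It is a complete local domain. If $\mathfrak q\supset\mathfrak p+(x)$, then $\dim R_{\mathfrak q}/\mathfrak pR_{\mathfrak q}\ge\operatorname{depth}R_{\mathfrak q}\ge3$ by \cite[1.2.13]{BH}. So $x$ is part of a system of parameters of $D$.

By \cite{HH,An}, there is a $D$-algebra $B\ne\m B$ on which this system of parameters is regular. Localize it at a maximal ideal containing $\m B$, and complete $\m$-adically. The sequence stays regular \cite[\S8.5]{BH}, so we may assume that $B$ is local and $\m$-adically complete.

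The map $\Spec B\to\Spec D$ is onto, by the following argument from \cite{Ho}. The module $H^{\dim D}_\m(B)=B\otimes_DH_\m^{\dim D}(D)$ is nonzero. By Matlis duality there is a nonzero map from $B$ to the canonical module of $D$. Its image is a finitely generated torsion-free $D$-module, so all its fibers are nonzero. The same is then true of $B$. Consequently the finitely many schemes $U_B$ together cover $U$.

\emph{Step 4. Choice of generators.}

For each of these algebras, Step 1 with $c=0$ trivializes $\cW$ on $U_{B[[t]]}$. Then $\phi$ becomes a matrix $\Phi$ over $B[[t]]$ whose determinant is a unit times $h$. By Weierstrass division, $B[[t]]/(h)=A\otimes_RB$. So $\coker\Phi$ is a quotient of $A^r\otimes_RB$, and it restricts on $U_B$ to the pullback of $\cQ$.

Let $\kappa$ be the residue field of $B$. The determinant of $\Phi$ has order $e$ in $\kappa[[t]]$, so $(\coker\Phi)\otimes_B\kappa$ has dimension $e$. Since $R/\m$ is infinite, we can choose $e$ elements of $A^r$ that span each of these finitely many vector spaces. By Nakayama's lemma they generate $\cQ$ on each $U_B$, and hence on $U$.
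\end{proof}

\begin{proof}[Proof of Theorem \ref{main}, parts {\rm(1)} and {\rm(3)}]
The following construction applies to $\FF$ and to its paddings. On $U$, let $T_1$ be the $\Gamma_1$-torsor of hyperbolic bases of $V$ with $e_1\wedge\dots\wedge e_m=a_3$. Let $T_2$ be the $\Gamma_2$-torsor of bases $(f,y_1,\dots,y_m)$ of $F$ with determinant $1$. The pairs satisfying $d(y_i)=e_i$ form a $\Gamma$-torsor $T$.

The $\SL_{m+1}$-torsor induced by $T_2$ is trivial, since $F$ is free. Let $\Sigma$ be the $\Spin_{2m}$-torsor induced by $T_1$. Its associated quadratic bundle is $V\otimes\cO_U$.

If $q$ is hyperbolic, then $T_1$ is the pullback of $\SO_{2m}\to\SO_{2m}/\Gamma_1$ along $a_3$. Therefore $\Sigma$ is induced by the $\mu_2$-torsor
\[\p^{-1}(a_3)=\Spec_U(\cO\oplus\cL)=U_{\widetilde R},\qquad \widetilde R=R\oplus L.\]
The line bundle associated with this torsor is $\cL$, and it becomes trivial on $U_{\widetilde R}$.

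(1) Pad $\FF$ to size $9$. Over $\ZZ[t]$, the formula
\[\theta_t(g,\beta,\xi)=(g,(1-t)\beta,t\xi)\]
defines an endomorphism of $\Gamma$. Let $\cW$ be the bundle on $U\times\mathbb A^1$ associated with $T$ and the representation $\operatorname{Ad}\circ\iota\circ\theta_t$ on $\mathfrak g$. Its determinant is trivial, since $G$ has no nontrivial characters. The maps $\theta_0$ and $\theta_1$ are the projections onto $\Gamma_1$ and $\Gamma_2$. Hence Lemma \ref{E8}(1) gives
\[\cW_0\cong\cO^{\oplus120}\oplus\cL^{\oplus128},\qquad\cW_1\cong\cO^{\oplus248}.\]
By Lemma \ref{rigid}, the module $R^{\oplus120}\oplus L^{\oplus128}$ is free. So $L$ is free.

(3) Pad $\FF$ to size $8$ and use Lemma \ref{E8}(2). The $K_2$-torsor induced by $T$ is trivial modulo $N_2$, so it is trivial by Remark \ref{open}. Thus the induced $G$-torsor is trivial. It follows that the induced $K_1$-torsor is the pullback of $G\to X=G/K_1$ along a morphism $\sigma:U\to X$. Embed $X$ as an open subscheme of an affine scheme $\overline X$, and extend $\sigma$ to $\overline\sigma:\Spec R\to\overline X$.

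We claim that $\overline\sigma$ lands in $X$. This can be checked after a faithfully flat extension. Over the strict henselization $q$ is hyperbolic, so by (1) we have $\p(s)=ua_3$ for a unit $u$. After adjoining a square root of $u$, the torsor $\Sigma$ is trivial. By Remark \ref{open}, so is the $K_1$-torsor. Then $\sigma$ lifts to $G$, and the lift extends to the whole spectrum because $G$ is affine. This proves the claim.

Since $R$ is local, $\overline\sigma\in X(R)$ lifts to $G(R)$. Hence $\Sigma$ is already trivial on $U$. This gives an isometry $V\otimes\cO_U\cong V_7\otimes\cO_U$, which extends over $R$. Witt cancellation removes the padding.
\end{proof}

Parts (2) and (4) are proved in the next two sections. Parts (1) and (2) have the following consequence.

\begin{corollary}\label{cor}
For a Noetherian local ring $R$ and an integer $n$, the following are equivalent.
\begin{enumerate}[\rm(a)]
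\item For every Gorenstein ideal $I\subset R$ of codimension $4$ with $\mu(I)=n$, every self-dual minimal resolution with hyperbolic form has a spinor structure.
\item Either $n\le9$, or $\Pic(\Spec R\setminus Z(\mathfrak a))$ has no element of order two for every ideal $\mathfrak a$ of grade at least $4$.
\end{enumerate}
\end{corollary}

\begin{example}
The Picard groups in (b) vanish for factorial rings. They also vanish for complete intersections, since these are parafactorial in dimension at least $4$ \cite[XI, 3.13]{SGA2}.

On the other hand, let $k$ be a field and let $R$ be the even part of $k[[y_1,\dots,y_4]]$. This is a normal Gorenstein domain. The odd part is not free, and it defines a line bundle of order two on the punctured spectrum. So (a) holds for this ring exactly when $n\le9$.
\end{example}

\section{Ideals with a prescribed spinor module}\label{sec:ten}

We construct a graded resolution whose matrices have entries of even degree, but whose spinor coordinates have odd degree. Then we specialize it.

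\subsection{Exchange of models}
Let $P$ be a polynomial ring over $\ZZ$, graded by assigning integer degrees to the variables. Consider a self-dual complex of size $n$ with $V=V_{n-1}\otimes P$. Write $A:F\to E^*\otimes P$ and $B:F\to E\otimes P$ for the components of $d$. We call $(f,A,B)$ a \emph{model of degrees} $(a;p_1,\dots,p_{n-1})$ if the following hold.
\begin{enumerate}[(i)]
\item The complex is split off $Z(f)$, and $Z(f)$ has codimension at least $4$ in every fiber over $\Spec\ZZ$.
\item The entries of $f$ are homogeneous of degree $a$. Those in the $i$th rows of $A$ and $B$ are homogeneous of degrees $p_i$ and $a-p_i$.
\item The number $\dim(\cE\cap E)=n-1-\rank A$ is odd at one, and hence every, point off $Z(f)$.
\end{enumerate}
To \emph{swap the $i$th pair} is to interchange the $i$th rows of $A$ and $B$. This changes the parity in (iii).

The next proposition composes the constructions of \cite[\S3 and \S4]{CGNW2}. We prove it because we need it over $\ZZ$ and with degrees.

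\begin{proposition}\label{exchange}
Given a model of degrees $(a;p_1,\dots,p_{n-1})$, there is a model over a larger polynomial ring of degrees $(a';p_1,\dots,p_{n-1})$, where $a'=\frac12\sum p_i-a$.
\end{proposition}

\begin{proof}
Adjoin a generic alternating matrix $\Theta$ with $\deg\Theta_{ij}=p_i+p_j-a$, and replace $A$ by $A+\Theta B$. The result is again a model. This change replaces $E$ by a Lagrangian varying over an open cell of its family. In that family, the Lagrangians meeting a given Lagrangian of the parity in (iii) in dimension at least $3$ form a Schubert variety of codimension $\binom32=3$. Hence the open set
\[U'=\{f\ne0,\ \rank A=n-2\}\]
has complement of codimension at least $3$ in every fiber.

Since $P$ is factorial, the rank one reflexive module $\ker A^t$ has a homogeneous generator $w$. On $U'$ it generates the line subbundle $\cE\cap E$. Define $a'$ by $\deg w_i=a+a'-p_i$. On $U'$ we have an exact sequence
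\[0\to\cO f\to\ker A\xrightarrow{B}\cO w\to0.\]
As $H^1(U',\cO)=0$, there is a vector $g\in P^n$, homogeneous of degree $a'$, with $Ag=0$ and $Bg=w$. The graded complex
\[0\to P(-a)\oplus P(-a')\xrightarrow{(f,g)}P^n\xrightarrow{A}\bigoplus_iP(p_i)\xrightarrow{w}P(a+a')\]
is split exact on $U'$, including at the right end. It is therefore acyclic. Its determinant is a homogeneous function without zeros on $U'$, so it equals $\pm1$. Comparing degrees gives $\sum p_i=2(a+a')$.

By acyclicity there is a homogeneous map $\alpha:\bigwedge^2E^*\otimes P\to P^n$ with
$A\alpha(\xi\wedge\eta)=w(\xi)\eta-w(\eta)\xi$. Put
\[\nu(\xi,y)=w(\xi)y-\alpha(\xi\wedge Ay).\]
This vector lies in $\ker A=Pf\oplus Pg$. We have $\nu(Ay,y)=0$ for all $y$, and $\nu(\xi,y)=w(\xi)y$ for $y\in\ker A$.

Adjoin a variable $u$ of degree $a'-a$ and set $f'=g+uf$. Define $B'$ by letting $\xi(B'y)$ be the coefficient of $f$ in $\nu(\xi,y)$, with respect to the basis $f,f'$. Then
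\[(Ay)(B'y)=0,\qquad Af'=0,\qquad B'f'=0,\qquad B'f=w.\]
So $(f',A,B')$ is a self-dual complex, and it is split over $U'$. The $i$th row of $B'$ has degree $a'-p_i$.

The set $Z(f')$ lies over the complement of $U'$. Over a point where $f\ne0$ it contains at most one value of $u$. Hence it has codimension at least $4$ in every fiber, and Lemma \ref{acyclic} gives (i). Condition (iii) holds because $A$ has generic rank $n-2$.
\end{proof}

\subsection{Models with odd spinor coordinates}

\begin{proposition}\label{odd}
For each $n\ge10$ there is a model of size $n$ in which $a$, all $p_i$ and all $a-p_i$ are positive and even, and whose spinor line is generated by a vector $s\in S\otimes P$ with homogeneous coordinates of odd degree.
\end{proposition}

\begin{proof}
Start with the Gulliksen--Neg\aa rd complex \cite{GN} of a generic $3\times3$ matrix $X$. Here $F$ is the module of $3\times3$ matrices, $f=\operatorname{adj}X$, and
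\[V=\{(Y,Y'):\tr Y=\tr Y'\}/(1,1),\qquad d(M)=(XM,MX).\]
The form is $q(Y,Y')=\tr\bigwedge^2Y-\tr\bigwedge^2Y'$. It is nonsingular over $\ZZ$, and the pairs $(Y,Y)$ form a Lagrangian. So it has a hyperbolic basis over $\ZZ$. Condition (i) holds, $f$ is quadratic and $d$ is linear.

Suppose that a model has $p_1=\dots=p_8=p$, and write $\sum_{i>8}p_i=2l$. A \emph{move} consists of applying Proposition \ref{exchange} and then swapping the first eight pairs. It gives another model, leaves $p_i$ unchanged for $i>8$, and acts by
\[(a,p)\longmapsto(4p+l-a,\ 3p+l-a).\]

Let $n$ be even. Pad the complex above $n-9$ times, putting the zero rows in $A$ and assigning them degree $2$. Swap the first pair if this is needed for (iii). Then $l=n-9$ is odd, and two moves give
\[(2,1)\mapsto(2+l,\,1+l)\mapsto(2+4l,\,1+3l).\]
For $n=10$ the resulting degrees are $(6;4,\dots,4,2)$.

Let $n$ be odd. Pad this model of size $10$ a further $n-10$ times, putting zero rows of degree $6$ in $A$. This changes the parity in (iii), so swap the ninth pair, which makes $p_9=4$. Now $l=2+3(n-10)$ is odd, and four moves give
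\begin{align*}
(6,4)&\mapsto(10+l,\,6+l)\mapsto(14+4l,\,8+3l)\\
&\mapsto(18+9l,\,10+6l)\mapsto(22+16l,\,12+10l).
\end{align*}
In both cases the final numbers $a$, $p_i$ and $a-p_i$ are positive and even.

Since $P$ is factorial with units $\pm1$, the spinor line has a generator $s$ with $\p(s)=\pm a_3$. Up to sign, the square of a coordinate of $s$ is the multiplier formed from the rows of $B$ indexed by some set $J$ and the rows of $A$ indexed by $J^c$. If this multiplier is nonzero, then $|J|$ is odd by (iii). The coordinate is then homogeneous of degree
\[\frac12\Bigl(\sum_{i\notin J}p_i+\sum_{i\in J}(a-p_i)-a\Bigr)
=4p+l+\frac{|J|-1}{2}\,a-\sum_{i\in J}p_i .\]
This is odd, because $l$ is odd.
\end{proof}

For example, the model of size $10$ is a resolution
\[0\to P(-18)\to P(-12)^{10}\to P(-10)^9\oplus P(-8)^9\to P(-6)^{10}\to P .\]

\subsection{Specialization}

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(2)}]
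Put $U_0=\Spec R\setminus Z(\mathfrak a)$ and $N=H^0(U_0,\cN)$. An isomorphism $\cN^{\otimes2}\cong\cO$ makes $\widetilde R=R\oplus N$ a module-finite $\ZZ/2$-graded algebra. The preimage $\widetilde U$ of $U_0$ is finite and faithfully flat over $U_0$, so corresponding points have the same depth.

Take the model of Proposition \ref{odd}, over $P=\ZZ[t_1,\dots,t_k]$. By (i), every point of $Z(f)\subset\widetilde U\times\mathbb A^k$ has depth at least $4$. We specialize the variables one at a time while keeping this property. Variables of even degree go to $M=\m$, and those of odd degree go to $M=\m N$.

The zero locus has only finitely many points of depth exactly $4$. Indeed, on an affine chart they are associated primes of a regular sequence of length $4$ in its ideal. It is enough to choose $b\in M$ so that $t_k-b$ vanishes at none of them, since cutting by $t_k-b$ lowers depth by exactly one.

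Let $z$ be one of these points, lying over $\mathfrak p\in U_0$. The image of $M$ in the residue field of $z$ is a nonzero torsion-free module over the infinite domain $R/\mathfrak p$. So the elements $b$ excluded by $z$ lie in a coset of a subgroup of infinite index in $M$. A group is not a finite union of such cosets \cite{Ne}. Hence $b$ exists.

We obtain a parity-preserving homomorphism $\psi:P\to\widetilde R$. The entries of $f$, $A$ and $B$ have positive even degree, so their images lie in $\m\subset R$. They define a self-dual complex over $R$ with hyperbolic form, which is split off the zero locus of its ideal $I$. Neither $Z(I)\cap U_0$ nor $Z(\mathfrak a)$ has a point of depth less than $4$. By Lemma \ref{acyclic}, the complex is the minimal resolution of a Gorenstein ideal with $n$ generators.

Finally, $\psi(s)$ lies in $S\otimes N$. It is killed by $\cE$ and has no zeros on $U\cap U_0$. So it trivializes $\cL\otimes\cN$ there. Thus $\cL\cong\cN^{-1}\cong\cN$ on $U\cap U_0$, and $L\cong N$ by Remark \ref{open}.
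\end{proof}

\section{Ideals whose middle form is not hyperbolic}\label{sec:oct}

\subsection{The octonionic Hopf map}
Let $\mathbb O$ be the real octonions, with norm form $|\ |^2$. Let $x=(a,b)$ be a pair of generic octonions, and let $R$ be the local ring at the origin of
\[\mathbb R[a,b]/(|a|^2+|b|^2).\]
This quadric has rank $16$, so $R$ is factorial by the Klein--Nagata theorem. Put $F=(\mathbb R\oplus\mathbb O)\otimes R$ and $V=\mathbb O^2\otimes R$, with their Euclidean forms. Define
\[f=(|a|^2,\ a\bar b),\qquad d(\lambda,y)=(\lambda a+yb,\ \bar ya-\lambda b).\]
On the quadric, $2f$ is the Hopf map $(|a|^2-|b|^2,2a\bar b)$. Its $\Spin_9$-symmetry is classical; see \cite{OPPV}.

\begin{proposition}\label{hopf}
These data give the minimal resolution of a Gorenstein ideal of codimension $4$ with nine generators. The form $q$ is not hyperbolic.
\end{proposition}

\begin{proof}
Write $d(v)=\gamma(v)x$. The operators $\gamma(v)$ on $\mathbb O^2$ are symmetric and satisfy $\gamma(v)^2=|v|^2$. Hence $q(d(v))=|v|^2|x|^2=0$. The identities $(a\bar b)b=|b|^2a$ and $(b\bar a)a=|a|^2b$ give $d(f)=0$.

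The operators $\gamma(v)$ define the spin representation of $\Spin_9$. Both $d$ and $f$ are equivariant, the latter because $2\langle f,v\rangle=\langle\gamma(v)x,x\rangle$. At a complex point with $f\ne0$ we may therefore assume that the first coordinate of $f$ is nonzero. Then $|b|^2\ne0$, so $y\mapsto yb$ is injective and $\rank d=8$.

On $Z(f)$ we have $|a|^2=|b|^2=0$ and $a\bar b=0$. For fixed $a\ne0$, the solutions of $a\bar b=0$ form an isotropic subspace, since $(a\bar b)b=|b|^2a$. This subspace has dimension at most $4$. So $\dim Z(f)\le7+4=11$. The ring $R$ is Cohen--Macaulay of dimension $15$, and Lemma \ref{acyclic} applies. All entries lie in $\m$, and $q$ is positive definite modulo $\m$.
\end{proof}

\subsection{Adding generators}
We use an instance of the construction of Kustin and Miller \cite{KM2}, written so that the quadratic form is visible.

\begin{proof}[Proof of Theorem \ref{main}\,{\rm(4)}]
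Suppose that $(R,I)$ is an example with $n$ generators. Since $R$ is Gorenstein and contains $1/2$, its minimal resolution has an associative graded-commutative differential algebra structure \cite{KM1}. We use the self-dual structure given by this multiplication. Its form is not hyperbolic, by Proposition \ref{form}(2).

Choose $z_1,z_2,z_3\in F^*$ such that all products $z_iz_j$ lie in $\m V$ and the elements $g_i=z_i(f)$ form a regular sequence. Regard $z=(z_1,z_2,z_3)$ as a map $F\to R^3$. For $\eta\in R^3$ put
\[\omega(\eta)=\eta_1z_2z_3+\eta_2z_3z_1+\eta_3z_1z_2 .\]
Associativity and the Leibniz rule give
\begin{gather*}
q(\omega(\eta))=0,\qquad z(z_1z_2z_3)=0,\qquad d(z_1z_2z_3)=\omega(g),\\
\langle\omega(\eta),d(y)\rangle=\eta\cdot(g\times z(y)).
\end{gather*}
Extend scalars to $R'=R[u]_{(\m,u)}$. Put $F'=F\oplus R'^3$ and $V'=V\oplus R'^3\oplus R'^3$, with $q'(v,\alpha,\beta)=q(v)+\alpha\cdot\beta$. Define
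\[f'=(-uf-z_1z_2z_3,\ g),\qquad d'(y,\eta)=\bigl(d(y)+\omega(\eta),\ z(y)+u\eta,\ g\times\eta\bigr).\]
The four identities show that $d'(f')=0$ and $q'\circ d'=0$.

Consider a point with $g\ne0$ and a vector $(y,\eta)\in\ker d'$. Then $\eta$ is a multiple of $g$. After subtracting a multiple of $f'$ we have $\eta=0$. Now $y$ is a multiple of $f$ with $z(y)=0$, so $y=0$. Thus the complex is split wherever $g\ne0$.

The set $Z(f')$ lies over $Z(g)$, and over a point with $f\ne0$ it contains at most one value of $u$. So it has codimension at least $4$. By Lemma \ref{acyclic}, the entries of $f'$ generate a Gorenstein ideal $I'$ of codimension $4$.

Let $j$ be the dimension of the span of the $z_i$ in $F^*/\m F^*$. This is the rank of $d'$ at the closed point. Hence $\mu(I')=n+3-j$, and the form on the minimal resolution is $q$ plus $3-j$ hyperbolic planes. By Witt cancellation and setting $u=0$, it is not hyperbolic.

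By prime avoidance we can always take all $z_i$ in $\m F^*$, which passes from $n$ to $n+3$. For the ideal of Proposition \ref{hopf}, every product $z_iz_j$ lies in $\m V$, because $\operatorname{Tor}_1$ and $\operatorname{Tor}_2$ of $R/I$ with the residue field lie in internal degrees $2$ and $3$. For that ideal we may therefore also take $j=2$ or $j=1$. This gives examples with $10$ and $11$ generators, and so with every number $n\ge9$.
\end{proof}

\begin{thebibliography}{CGNW2}

\bibitem[An]{An} Y. Andr\'e, \emph{La conjecture du facteur direct}, Publ. Math. IH\'ES 127 (2018), 71--93.

\bibitem[BdJ]{BdJ} B. Bhatt and A. J. de Jong, \emph{Lefschetz for local Picard groups}, Ann. Sci. \'Ec. Norm. Sup\'er. 47 (2014), 833--849.

\bibitem[BH]{BH} W. Bruns and J. Herzog, \emph{Cohen--Macaulay rings}, revised edition, Cambridge Univ. Press, 1998.

\bibitem[BE1]{BE1} D. Buchsbaum and D. Eisenbud, \emph{Some structure theorems for finite free resolutions}, Adv. Math. 12 (1974), 84--139.

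\bibitem[BE2]{BE2} D. Buchsbaum and D. Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. 99 (1977), 447--485.

\bibitem[CLW]{CLW} E. Celikbas, J. Laxmi and J. Weyman, \emph{Spinor structures on free resolutions of codimension four Gorenstein ideals}, arXiv:1912.07510; Osaka J. Math. 60 (2023), 903--931.

\bibitem[Ch]{Ch} C. Chevalley, \emph{The algebraic theory of spinors}, Columbia Univ. Press, 1954.

\bibitem[CGNW1]{CGNW1} T. Chmiel, L. Guerrieri, X. Ni and J. Weyman, \emph{Structure theorems for Gorenstein ideals of codimension four with small number of generators}, arXiv:2503.08813.

\bibitem[CGNW2]{CGNW2} T. Chmiel, L. Guerrieri, X. Ni and J. Weyman, \emph{Grade three perfect ideals and length four self-dual resolutions}, arXiv:2512.01079.

\bibitem[GN]{GN} T. Gulliksen and O. Neg\aa rd, \emph{Un complexe r\'esolvant pour certains id\'eaux d\'eterminantiels}, C. R. Acad. Sci. Paris 274 (1972), A16--A18.

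\bibitem[Ho]{Ho} M. Hochster, \emph{Solid closure}, Contemp. Math. 159 (1994), 103--172.

\bibitem[HH]{HH} M. Hochster and C. Huneke, \emph{Applications of the existence of big Cohen--Macaulay algebras}, Adv. Math. 113 (1995), 45--117.

\bibitem[Kn]{Kn} M.-A. Knus, \emph{Quadratic and Hermitian forms over rings}, Springer, 1991.

\bibitem[Ku]{Ku} A. Kustin, \emph{Gorenstein algebras of codimension four and characteristic two}, Comm. Algebra 15 (1987), 2417--2429.

\bibitem[KM1]{KM1} A. Kustin and M. Miller, \emph{Algebra structures on minimal resolutions of Gorenstein rings of embedding codimension four}, Math. Z. 173 (1980), 171--184.

\bibitem[KM2]{KM2} A. Kustin and M. Miller, \emph{Constructing big Gorenstein ideals from small ones}, J. Algebra 85 (1983), 303--322.

\bibitem[Ne]{Ne} B. H. Neumann, \emph{Groups covered by permutable subsets}, J. London Math. Soc. 29 (1954), 236--248.

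\bibitem[OPPV]{OPPV} L. Ornea, M. Parton, P. Piccinni and V. Vuletescu, \emph{Spin(9) geometry of the octonionic Hopf fibration}, arXiv:1208.0899.

\bibitem[R]{R} M. Reid, \emph{Gorenstein in codimension 4: the general structure theory}, Adv. Stud. Pure Math. 65 (2015), 201--227.

\bibitem[SGA2]{SGA2} A. Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux}, North-Holland, 1968.

\bibitem[SGA3]{SGA3} M. Demazure and A. Grothendieck, \emph{Sch\'emas en groupes III}, Lecture Notes in Math. 153, Springer, 1970.

\end{thebibliography}

\end{document}
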